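\documentclass[onecolumn,journal,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\ra}{\mathsf{a}}\newcommand{\rc}{\mathsf{c}}
\newcommand{\rd}{\mathsf{d}}\newcommand{\re}{\mathsf{e}}
\newcommand{\rj}{\mathsf{j}}\newcommand{\rk}{\mathsf{k}}
\newcommand{\rl}{\mathsf{l}}\newcommand{\ro}{\mathsf{o}}
\newcommand{\rs}{\mathsf{s}}\newcommand{\ru}{\mathsf{u}}
\newcommand{\rv}{\mathsf{v}}\newcommand{\rw}{\mathsf{w}}
\newcommand{\rx}{\mathsf{x}}\newcommand{\ry}{\mathsf{y}}
\newcommand{\rz}{\mathsf{z}}\newcommand{\rF}{\mathsf{F}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\one}{\mathbf{1}}

\title{Superactivation of Secret-Key Capacity\\ by a Source and a Channel}
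\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two classical resources that are each useless for secret-key generation can yield a key together, even though unlimited interactive public discussion is allowed throughout. We construct a memoryless source, with alphabets of sizes four, four and six, and a memoryless two-way wiretap channel. Each has secret-key capacity exactly zero. Together they give one perfectly secret bit per channel use, without error and without discussion. The channel has infinitely many finite sub-channels, and each use consumes infinitely many source letters. With $m$ sub-channels all alphabets are finite, the joint capacity is still one bit, and the capacity of the channel alone is exponentially small in $m$. We also determine which finite sources can activate a channel of zero capacity. They are exactly those for which the eavesdropper is not less noisy than any variable that makes the two legitimate observations conditionally independent. Exact superactivation with finite alphabets throughout remains open.
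\end{abstract}

\section{Introduction}

Two terminals can obtain an information-theoretically secret key from correlated observations or from a noisy channel. Maurer~\cite{maurer} and Ahlswede and Csisz\'ar~\cite{ac} studied the two resources separately, with a public discussion channel available. Khisti, Diggavi and Wornell~\cite{kdw} asked what the resources give when they are used jointly. Without public discussion, they found that the source and channel codes must be designed together. With unlimited discussion they proved an upper bound that is a sum of a source term and a channel term. For two classes of channels the bound is attained by generating a separate key from each resource.

This raises the question of how badly separate keys can fail once discussion is free. The extreme form of failure is \emph{superactivation}, in which both separate keys have rate zero while the joint key has positive rate. Prettico and Ac\'in~\cite{pa} asked whether this can happen to classical resources shared by two terminals. They gave evidence based on sources that were conjectured to have zero capacity. The difficulty is that zero capacity has to be proved twice, against every interactive protocol, by two arguments that cannot be combined.

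The established argument does combine. It exhibits a variable that makes the legitimate observations conditionally independent, and shows that the eavesdropper is less noisy than this variable~\cite{ga,ggk}. Pauwels, Gisin and Renner~\cite{pgr} recently used it to prove the existence of bound information, conjectured by Gisin and Wolf~\cite{gw}, and they list activation as an open question. As we recall below, a source certified in this way never increases the capacity of another resource.

Our main result is an explicit example of superactivation by a source and a two-way channel. The channel gives a random bit to both terminals. The eavesdropper sees noisy copies of this bit, multiplied by three bilinear functions of the two inputs, and also a random sample of the inputs. Independent inputs cannot make all three functions vanish on average, so she recovers the bit. The source is chosen so that all three functions vanish on average, conditionally on whatever she observes of it. When the terminals feed the source into the channel, she learns nothing. That the source has no key of its own is shown by a least-squares argument with $2\times2$ matrices.

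Our second result identifies all finite sources that can activate a channel. The less-noisy condition is the only obstruction. To our knowledge this is the first proof of superactivation for two terminals and classical memoryless resources under unlimited public discussion. It does not settle the question in its original form, for two finite sources. Our channel takes an input from each terminal, and its capacity is exactly zero only when it has infinitely many sub-channels.

Superactivation is known in other settings. These include keys among three or more terminals~\cite{acm}, wiretap channels with an adversarial jammer~\cite{bs}, and the quantum and private capacities of quantum channels~\cite{sy,zw}. Sources and channels without discussion are treated further in~\cite{per,bps}. The use of both inputs to jam an eavesdropper goes back to work on the two-way wiretap channel~\cite{ty,pb}.

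Several ideas in the proofs have earlier origins. Certifying zero key through a matrix-valued intermediate system is suggested by the quantum constructions in~\cite{openai,dbh}. Transferring an estimator to the eavesdropper by a second-moment inequality that tensorizes is the method of Sun, Bhatti and Elkouss~\cite{sbe}, whose intermediate variable is classical. Subspaces without product elements underlie the superactivation of zero-error capacity in~\cite{cch}. Prediction from a random sample of coordinates is in the spirit of~\cite{montanari}.

Section~\ref{sec:problem} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:ach} gives the joint scheme. Sections~\ref{sec:source} and~\ref{sec:channel} bound the capacities of the source and of the channel. Section~\ref{sec:general} treats general sources, and Section~\ref{sec:concl} concludes.

\section{Problem Statement}
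\label{sec:problem}

Random variables are set in sans-serif font and logarithms are to base two. The binary entropy function is $H_b$. Alphabets that are not finite are standard Borel spaces.

\subsection{Sources and channels}

A source $\cS$ is a distribution $p(u,v,w)$ on finite alphabets. Alice, Bob and the eavesdropper Eve observe $\ru^N$, $\rv^N$ and $\rw^N$ respectively, where the triples $(\ru_i,\rv_i,\rw_i)$ are i.i.d.\ according to $p$.

A channel $\cW$ is a memoryless two-way wiretap channel. At each use Alice chooses an input $\rx$ and Bob chooses an input $\ry$. Each of them receives an output, and Eve receives $\rz$. In the channels that we construct, Alice and Bob receive the same output $\rs$.

As in~\cite{kdw}, $n$ channel uses are accompanied by $N=\lfloor\beta n\rfloor$ source letters, where $\beta$ is the bandwidth expansion factor. We allow $\beta=\infty$, meaning that the source sequences are infinite. Equivalently, one may regard an infinite sequence as a single letter of a memoryless source with continuous alphabets.

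\subsection{Protocols with public discussion}

Alice and Bob have independent private random variables $\omega_a$ and $\omega_b$, which are infinite sequences of fair bits. A protocol has finitely many steps, in a fixed order. Each step is a public message from one terminal or a use of the channel. Messages and inputs are measurable functions of everything that their owner has seen so far. A message may be an infinite string of bits. Eve observes the whole transcript $\rF$. At the end Alice and Bob compute keys $\rk$ and $\rl$ in a finite set $\cK$.

\begin{defn}
A rate $R$ is achievable if there are protocols with $\log|\cK|=O(n)$ such that, as $n\to\infty$,
\[
\Pr(\rk\ne\rl)\to0,\qquad \liminf\frac1nH(\rk)\ge R,\qquad \frac1nI(\rk;\rF,\rz^n,\rw^N)\to0 .
\]
The supremum of achievable rates is $C(\cS,\cW,\beta)$. We write $C(\cW)$ when $\beta=0$, and $C(\cS,\beta)$ when the channel has constant outputs.
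\end{defn}

This is the weak secrecy criterion. The upper bounds below therefore also hold under the usual stronger criteria.

\section{Statement of Main Results}
\label{sec:results}

\subsection{The source and the channel}

\emph{The source $\cS_*$.} Let $u=(u',u'')$ and $v=(v',v'')$ lie in $\{\pm1\}^2$, and let $w=(r,e)$ lie in $\{1,2,3\}\times\{\pm1\}$. Put
\begin{equation}
p(u,v,w)=\frac{\gamma(u,v)+e\,g_r(u,v)}{96},\qquad
\gamma=1+\frac{u'v'+u''v''}{64},
\label{eq:source}
\end{equation}
where
\[
g_1=\tfrac38(u'+v'),\qquad g_2=\tfrac38(u''+v''),\qquad g_3=\tfrac3{64}(u'v''-u''v').
\]
Since $\gamma\ge31/32$ and $|g_r|\le3/4$, this is a probability distribution. Its marginal is $p(u,v)=\gamma(u,v)/16$.

\emph{The channel $\cW_m$, for $m\in\{1,2,\dots,\infty\}$.} For $x,y\in\{\pm1\}^2$ define
\begin{equation}
\varphi_1=x'y'-\tfrac1{64},\qquad \varphi_2=x''y''-\tfrac1{64},\qquad \varphi_3=x'y''+x''y'.
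\label{eq:phi}
\end{equation}
Note that $|\varphi_d|\le2$. The inputs are sequences $(\rx_i)$ and $(\ry_i)$ of $m$ letters from $\{\pm1\}^2$. The channel draws a fair sign $\rs$, independently of the inputs, and gives it to Alice and Bob.

Eve receives one symbol $\rz_i$ from each sub-channel $i$. Given the inputs and $\rs$, the sub-channels act independently. Each draws a mode $\rd_i$ uniformly from $\{0,1,2,3\}$.
\begin{itemize}
\item If $\rd_i=0$, then $\rz_i=(0,\rx_i,\ry_i)$.
\item If $\rd_i\ne0$, then $\rz_i=(\rd_i,\re_i)$, where $\re_i$ is a random sign with mean $\frac12\,\rs\,\varphi_{\rd_i}(\rx_i,\ry_i)$.
\end{itemize}

\subsection{Superactivation}

\begin{thm}
\label{thm:main}
The source $\cS_*$ and the channel $\cW_\infty$ satisfy
\[
C(\cS_*,\infty)=0,\qquad C(\cW_\infty)=0,\qquad C(\cS_*,\cW_\infty,\infty)=1 .
\]
More precisely, the following statements hold.
\begin{enumerate}
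\item[(a)] For every $m\le\infty$ we have $C(\cS_*,\cW_m,m)=1$. One channel use, with no discussion, gives a uniform bit that is shared without error and is independent of all of Eve's observations.
\item[(b)] For every protocol that uses only $\cS_*$, with $N\le\infty$, and for every $\delta>0$, Eve can guess $\rk$ with error probability at most $4\Pr(\rk\ne\rl)+\delta$.
\item[(c)] Every protocol that uses only $\cW_\infty$ satisfies $H(\rk\mid\rF,\rz^n)\le H(\rk\mid\rl)$. For finite $m$,
\[
C(\cW_m)\le H_b\bigl(\min\{\tfrac12,\eta_m\}\bigr),\qquad \eta_m=2\exp\bigl(-m/(5\cdot10^6)\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Sources that activate a channel}

Consider a variable $\rj$ generated from $(\ru,\rv)$ by a kernel $p_{\rj|\ru,\rv}$. We say that $\rj$ is \emph{separating} if $\ru\to\rj\to\rv$ is a Markov chain under the source distribution.

Following~\cite{km}, $\rw$ is \emph{less noisy} than $\rj$ if $I(\ra;\rw)\ge I(\ra;\rj)$ for every finite-valued $\ra$ and every joint law of $(\ra,\ru,\rv)$ under which $(\ru,\rv)$ lies in the support of $p(u,v)$. Here $\rw$ and $\rj$ are generated from $(\ru,\rv)$ by the fixed kernels.

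\begin{defn}
A source is \emph{screened} if $\rw$ is less noisy than some separating variable.
\end{defn}

\begin{thm}
\label{thm:general}
Let $\cS$ be a finite source.
\begin{enumerate}
\item[(a)] If $\cS$ is screened, then $C(\cS,\cW,\beta)=C(\cW)$ for every channel $\cW$ and every $\beta\le\infty$.
\item[(b)] If $\cS$ is not screened, then for every $\delta>0$ there is a channel $\cW$ with $C(\cW)=0$ and $C(\cS,\cW,\infty)\ge1-\delta$.
\end{enumerate}
In particular, a source with $C(\cS,\infty)=0$ is superactivated by some channel if and only if it is not screened.
\end{thm}

Part (a) is the argument of~\cite{ga,ggk}, applied in the presence of a channel. The new assertion is part (b).

\subsection{Remarks}

\begin{enumerate}
\item Neither resource in Theorem~\ref{thm:main} yields even one good key bit, however much of it is used. The joint rate can be made as large as desired, since several parallel copies of $\cW_\infty$ still have capacity zero.

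\item The two theorems together show that $\cS_*$ is not screened. Its capacity therefore vanishes for a different reason than that of the source in~\cite{pgr}. The latter is screened and activates no channel.

\item Infinite input alphabets are essential to our proof that $C(\cW_\infty)=0$. We show that $\rs$ is determined by $\rz$ whenever the inputs are independent. With finite input alphabets, uniform inputs would then force $\rs$ to be a function of $\rz$ for all inputs, and no source could hide it.
\end{enumerate}

\section{Achievability}
\label{sec:ach}

Alice sends $\rx_i=\ru_i$ and Bob sends $\ry_i=\rv_i$ on sub-channel $i$. Both take $\rs$ as the key.

The monomials in $u',u'',v',v''$ are orthonormal under the uniform distribution. Comparing~\eqref{eq:source} with~\eqref{eq:phi}, each $g_r$ is orthogonal to each $\varphi_d$. The function $\gamma$ is orthogonal to $\varphi_3$, and its inner product with $\varphi_1$ or $\varphi_2$ is $\frac1{64}-\frac1{64}=0$. Hence
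\begin{equation}
\sum_{u,v}p(u,v,w)\,\varphi_d(u,v)=0\qquad\text{for all $w$ and all $d\in\{1,2,3\}$}.
\label{eq:null}
\end{equation}
For $d\ne0$ it follows that
\[
\Pr\bigl(\rw_i=w,\ \rz_i=(d,e)\mid\rs=s\bigr)
=\frac18\sum_{u,v}p(u,v,w)\Bigl(1+\frac{e\,s\,\varphi_d(u,v)}2\Bigr)=\frac{p(w)}8 .
\]
The probabilities of the outcomes with $\rd_i=0$ do not involve $s$ either. Given $\rs$, the pairs $(\rw_i,\rz_i)$ are independent across $i$. Their joint law thus does not depend on $\rs$, and the key is perfectly secret.

Using fresh source letters for each channel use gives $C(\cS_*,\cW_m,m)\ge1$. The reverse inequality is proved in Section~\ref{subsec:finish}.

\section{Proof of the Upper Bound for the Source}
\label{sec:source}

\subsection{A matrix condition for zero capacity}

\begin{lemma}
\label{lem:matrix}
Let $A_u$ and $B_v$ be real symmetric positive definite matrices of a common size, with $p(u,v)=\tr(A_uB_v)$. Suppose that there are linear functionals $L_w$ on real matrices of that size such that $L_w(I)=1$ and
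\begin{equation}
\sum_w p(u,v,w)\,L_w(M)^2\le\tr\bigl(A_uMB_vM^T\bigr)\qquad\text{for all } u,v,M.
\label{eq:cert}
\end{equation}
Then for every protocol that uses only the source, and every $\delta>0$, Eve can guess $\rk$ with error probability at most $4\Pr(\rk\ne\rl)+\delta$.
\end{lemma}

\begin{IEEEproof}
We treat protocols with finite $N$ and finite messages, and obtain $\delta=0$. The Appendix reduces the general case to this one.

For sequences $u,v,w$ of length $N$, define $A_u$, $B_v$ and $L_w$ as tensor products. The two sides of~\eqref{eq:cert} are positive semidefinite quadratic forms in $M$. The order between such forms is preserved by tensor products. Thus all the hypotheses hold for sequences, and for the rest of the proof $u,v,w$ denote sequences.

Each message depends only on its sender's data and on earlier messages. Therefore
\[
\Pr(\rF=f,\rk=k,\rl=l\mid u,v,w)=\lambda_{f,k}(u)\,\mu_{f,l}(v)
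\]
for some nonnegative functions $\lambda_{f,k}$ and $\mu_{f,l}$. Put $\mu_f=\sum_l\mu_{f,l}$. For a transcript $f$ of positive probability define
\[
G_{f,l}=\sum_v\mu_{f,l}(v)B_v,\qquad G_f=\sum_lG_{f,l},\qquad M_{f,l}=G_{f,l}\,G_f^{-1}.
\]
The matrix $G_f$ is positive definite. Eve will use $L_w(M_{f,l})$ as an estimate of $\one\{\rk=l\}$.

Fix $f$ and $l$. Let $X_0=G_{f,l}$ and $X_1=G_f-G_{f,l}$. For $b\in\{0,1\}$ we have $0\preceq X_b\preceq G_f$, and so $X_bG_f^{-1}X_b\preceq X_b$. Moreover $M_{f,l}-bI=\pm X_bG_f^{-1}$. Applying~\eqref{eq:cert} to this matrix and using $L_w(I)=1$, we get
\begin{align}
\sum_{v,w}\mu_f(v)\,p(u,v,w)\bigl(L_w(M_{f,l})-b\bigr)^2
&\le\tr\bigl(A_u(M_{f,l}-bI)G_f(M_{f,l}-bI)^T\bigr)\notag\\
&=\tr\bigl(A_uX_bG_f^{-1}X_b\bigr)\le\tr(A_uX_b).
\label{eq:ls}
\end{align}
The last expression is $\sum_vp(u,v)\mu_{f,l}(v)$ for $b=0$. For $b=1$ it is $\sum_vp(u,v)\bigl(\mu_f(v)-\mu_{f,l}(v)\bigr)$.

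Take $b=\one\{k=l\}$ in~\eqref{eq:ls}, multiply by $\lambda_{f,k}(u)$, and sum over $f$, $k$ and $u$. This gives
\[
E\Bigl[\bigl(L_{\rw^N}(M_{\rF,l})-\one\{\rk=l\}\bigr)^2\Bigr]
\le\Pr(\rk\ne l,\ \rl=l)+\Pr(\rk=l,\ \rl\ne l).
\]
Summed over $l$, the right side is $2\Pr(\rk\ne\rl)$.

Eve guesses a value $l$ that maximizes $L_{\rw^N}(M_{\rF,l})$. If she is wrong, then some estimate whose target is $0$ is at least as large as the estimate whose target is $1$. These two squared errors add up to at least $1/2$. Markov's inequality bounds her error probability by $4\Pr(\rk\ne\rl)$.
\end{IEEEproof}

\subsection{Verification for $\cS_*$}

Let
\[
E_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
E_3=E_1E_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Together with $I$, these matrices are orthonormal for $\langle M,M'\rangle=\frac12\tr(MM'^T)$. Define
\[
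A_u=I+\tfrac18(u'E_1+u''E_2),\qquad B_v=I+\tfrac18(v'E_1+v''E_2).
\]
Both are symmetric, with eigenvalues $1\pm\sqrt2/8$. Since $E_1^2=E_2^2=I$ and $E_2E_1=-E_3$,
\begin{equation}
A_uB_v=\gamma\,I+\frac13\sum_{r=1}^3g_rE_r .
\label{eq:product}
\end{equation}
In particular $p(u,v)=\frac1{32}\tr(A_uB_v)$.

Write $M=M_0I+\tilde M$, where $\tilde M=\sum_{r=1}^3M_rE_r$ and the $M_r$ are real numbers. Define $L_{(r,e)}(M)=M_0+eM_r$. From~\eqref{eq:source},
\begin{equation}
16\sum_wp(u,v,w)L_w(M)^2=\gamma M_0^2+\frac23M_0\sum_{r=1}^3g_rM_r+\frac\gamma3\sum_{r=1}^3M_r^2 .
\label{eq:left}
\end{equation}
On the other hand $\frac12\tr(A_u\tilde MB_v)=\langle\tilde M,A_uB_v\rangle$, so~\eqref{eq:product} gives
\begin{equation}
\frac12\tr(A_uMB_vM^T)=\gamma M_0^2+\frac23M_0\sum_{r=1}^3g_rM_r+\frac12\tr(A_u\tilde MB_v\tilde M^T).
\label{eq:right}
\end{equation}
The last term of~\eqref{eq:right} is at least $(1-\sqrt2/8)^2\sum_{r=1}^3M_r^2$. We have
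\[
(1-\sqrt2/8)^2>\frac23>\frac{11}{32}\ge\frac\gamma3 ,
\]
so~\eqref{eq:left} is at most~\eqref{eq:right}. Lemma~\ref{lem:matrix} therefore applies to the matrices $A_u/32$ and $B_v$. This proves Theorem~\ref{thm:main}(b).

\subsection{Consequences for the capacities}
\label{subsec:finish}

By Fano's inequality, every protocol that uses only $\cS_*$ satisfies
\begin{equation}
H(\rk\mid\rF,\rw^N)\le1+4\Pr(\rk\ne\rl)\log|\cK| .
\label{eq:fano}
\end{equation}
The right side is $o(n)$ for reliable protocols, and hence $C(\cS_*,\infty)=0$.

Now consider a protocol that also uses $\cW_m$. The outputs $\rs^n$ are fair signs independent of the inputs. Replacing them by public coin tosses gives a protocol that uses only the source and has transcript $(\rF,\rs^n)$. By~\eqref{eq:fano},
\[
H(\rk\mid\rF,\rz^n,\rw^N)\le H(\rs^n)+H(\rk\mid\rF,\rs^n,\rw^N)\le n+o(n).
\]
With Section~\ref{sec:ach}, this proves Theorem~\ref{thm:main}(a).

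\section{Proof of the Upper Bound for the Channel}
\label{sec:channel}

\subsection{Reduction to independent inputs}

We call a channel a \emph{sampling channel} if it has the following form.
\begin{itemize}
\item Its inputs are finite or infinite sequences over finite alphabets.
\item It draws a random set $\Lambda$ of positions and a random variable $\xi$, independently of each other and of the inputs.
\item Eve's output $\rz$ includes the sample $\ro=(\Lambda,\rx_\Lambda,\ry_\Lambda)$, and may include anything else.
\item Alice and Bob both receive a finite-valued function $\rs$ of $(\ro,\xi)$.
\end{itemize}
The channel $\cW_m$ has this form, with $\Lambda=\{i:\rd_i=0\}$ and $\xi=\rs$.

\begin{lemma}
\label{lem:sampling}
Suppose that a sampling channel satisfies $H(\rs\mid\rz)\le\varepsilon$ whenever $\rx$ and $\ry$ are independent. Then every protocol that uses only this channel satisfies
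\[
H(\rk\mid\rF,\rz^n)\le H(\rk\mid\rl)+n\varepsilon .
\]
In particular, its capacity is at most $\varepsilon$.
\end{lemma}

\begin{IEEEproof}
At any stage of the protocol, let $\cH$ consist of the public messages, the samples and the common outputs produced so far. Alice's view is a function of $(\omega_a,\cH)$, and Bob's view is a function of $(\omega_b,\cH)$.

We claim that $\omega_a$ and $\omega_b$ are always conditionally independent given $\cH$. This property is preserved when we add to $\cH$ a function of $(\omega_a,\cH)$, a function of $(\omega_b,\cH)$, or a variable that is conditionally independent of $(\omega_a,\omega_b)$ given $\cH$. A public message is an addition of the first or second kind. A channel use adds $\Lambda$, $\rx_\Lambda$, $\ry_\Lambda$ and $\rs$ in turn, and each of these is of one of the three kinds. The claim follows.

In this proof, let $(\rs_t,\rz_t)$ be the outputs of use $t$, and let $\cH_t$ be the value of $\cH$ just before that use. Given $\cH_t$ the two inputs are independent, so $H(\rs_t\mid\rz_t,\cH_t)\le\varepsilon$. Since $\cH_t$ is a function of $(\rF,\rz^n,\rs^{t-1})$, the chain rule gives
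\[
H(\rs^n\mid\rF,\rz^n)\le n\varepsilon .
\]
The final value of $\cH$ is a function of $(\rF,\rz^n,\rs^n)$, and the two keys are conditionally independent given it. Therefore
\[
H(\rk\mid\rF,\rz^n)\le n\varepsilon+H(\rk\mid\cH)=n\varepsilon+H(\rk\mid\cH,\rl)\le n\varepsilon+H(\rk\mid\rl).
\]
The bound on the capacity follows from Fano's inequality.
\end{IEEEproof}

\subsection{Independent inputs cannot hide the bit}

\begin{lemma}
\label{lem:product}
If $\rx$ and $\ry$ are independent random variables in $\{\pm1\}^2$, then $\max_d|E\varphi_d(\rx,\ry)|\ge1/96$.
\end{lemma}

\begin{IEEEproof}
Let $(a',a'')$ and $(b',b'')$ be the means of $\rx$ and $\ry$. Suppose that all three expectations are smaller than $1/96$ in absolute value. Then $a'b'$ and $a''b''$ both exceed $\frac1{64}-\frac1{96}=\frac1{192}$. But
\[
(a'b')(a''b'')=(a'b'')(a''b')\le\Bigl(\frac{a'b''+a''b'}2\Bigr)^2<\Bigl(\frac1{192}\Bigr)^2 ,
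\]
which is a contradiction.
\end{IEEEproof}

The input letters on different sub-channels may be dependent in an arbitrary way. Eve copes with this by using the sampled letters to predict the others.

\begin{lemma}
\label{lem:decode}
Let $m$ be finite, and let the input sequences of $\cW_m$ be independent of each other. Then there is a decoder, depending on their laws, that recovers $\rs$ from $\rz$ with error probability at most $\eta_m$.
\end{lemma}

\begin{IEEEproof}
Let $\cP_i$ be generated by the modes $\rd_1,\dots,\rd_{i-1}$ and by the input letters sampled before position $i$. Given the modes, this conditions on part of Alice's sequence and part of Bob's. Hence $\rx_i$ and $\ry_i$ are conditionally independent given $\cP_i$.

By Lemma~\ref{lem:product}, there are a $\cP_i$-measurable index $\kappa_i\in\{1,2,3\}$ and a $\cP_i$-measurable sign $\sigma_i$ such that
\[
\psi_i=\sigma_i\,\varphi_{\kappa_i}(\rx_i,\ry_i)\qquad\text{satisfies}\qquad E[\psi_i\mid\cP_i]\ge\frac1{96}.
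\]
Define
\[
T_i=\sigma_i\,\re_i\,\one\{\rd_i=\kappa_i\},\qquad R_i=\tfrac12\,\psi_i\,\one\{\rd_i=0\}.
\]
Eve can compute each $T_i$. Her estimate of $\rs$ is the sign of $\sum_iT_i$.

Let $\cG_i$ be generated by both input sequences, by $\rs$, and by $\rz_1,\dots,\rz_{i-1}$. It contains $\cP_i$, and
\[
E[\rs\,T_i\mid\cG_i]=\frac{\psi_i}8=E[R_i\mid\cG_i].
\]
Thus the $\rs\,T_i-R_i$ are martingale differences for $(\cG_i)$. They lie in $[-1,1]$, because $T_i$ and $R_i$ are never both nonzero.

Next, $R_i$ is $\cP_{i+1}$-measurable and lies in $[-1,1]$, and $E[R_i\mid\cP_i]\ge1/768$. Thus the $R_i-E[R_i\mid\cP_i]$ are martingale differences for $(\cP_i)$, each confined to a predictable interval of length two.

If $\rs\sum_iT_i\le0$, then one of the two martingales ends at or below $-m/1536$. By the Hoeffding--Azuma inequality~\cite{hoeffding}, each of these events has probability at most $\exp\bigl(-m/(2\cdot1536^2)\bigr)$. Since $2\cdot1536^2<5\cdot10^6$, the lemma follows.
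\end{IEEEproof}

For finite $m$, Fano's inequality lets us take $\varepsilon=H_b(\min\{\frac12,\eta_m\})$ in Lemma~\ref{lem:sampling}. For $\cW_\infty$, Eve may apply Lemma~\ref{lem:decode} to the first $m$ sub-channels, for any $m$. Hence $H(\rs\mid\rz)=0$ for all independent inputs, and we may take $\varepsilon=0$. This proves part (c) and completes the proof of Theorem~\ref{thm:main}.

\section{General Sources}
\label{sec:general}

This section proves Theorem~\ref{thm:general}.

\subsection{Achievability}

We use the following standard form of privacy amplification~\cite{bbcm,hayashi}. Let $(\ra_i,\mathsf{b}_i)$ be i.i.d., with $\ra_i$ finite-valued, and let $\rho<H(\ra_1\mid\mathsf{b}_1)$. Let $\Phi$ be an independent, uniformly random function from strings of length $\ell$ to $\lceil\rho\ell\rceil+1$ bits. Then there is $c>0$ such that, for all large $\ell$, the law of $(\Phi(\ra^\ell),\Phi,\mathsf{b}^\ell)$ is within total variation distance $2^{-c\ell}$ of the law in which the first entry is uniform and independent of the others.

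Suppose that $\cS$ is not screened.

\subsubsection{One test for all separating variables}

Let $\Pi$ be the set of probability measures $\pi$ on product distributions $q(u,v)=q(u)q(v)$ such that $\int q\,d\pi(q)=p(u,v)$. This set is nonempty, convex and weakly compact. Each $\pi\in\Pi$ defines a separating variable: draw $\rj$ from $\pi$, and then draw $(\ru,\rv)$ from the distribution $\rj$.

A \emph{test} is a kernel $\theta(a,c\mid u,v)$ with finite output alphabets, defined for all pairs $(u,v)$. Let $h_\theta(q)$ be the value of $H(\ra\mid\rc)$ when $(\ru,\rv)$ has law $q$. Let $h_\theta^{\rw}$ be the value of $H(\ra\mid\rc,\rw)$ under the source distribution. For the separating variable defined by $\pi$,
\[
H(\ra\mid\rc,\rj)=\int h_\theta\,d\pi .
\]

\begin{lemma}
\label{lem:test}
There is a test $\theta$ with strictly positive entries such that
\[
h^*:=\max_{\pi\in\Pi}\int h_\theta\,d\pi<h_\theta^{\rw}.
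\]
\end{lemma}

\begin{IEEEproof}
Fix $\pi\in\Pi$ and its separating variable $\rj$. As the source is not screened, some law $\nu(a,u,v)$, carried by the support of $p(u,v)$, has $I(\ra;\rj)>I(\ra;\rw)$. Choose $\alpha>0$ with $\alpha\nu(u,v)\le p(u,v)$ for all $u,v$.

Define a test as follows. With probability $\alpha\nu(u,v)/p(u,v)$, set $\rc=1$ and draw $\ra$ from $\nu(a\mid u,v)$. Otherwise, and also outside the support, set $\rc=0$ and let $\ra$ be a fixed symbol. Under the source distribution, the conditional law of $(\ra,\ru,\rv)$ given $\rc=1$ is $\nu$. Hence $I(\ra;\rj\mid\rc)>I(\ra;\rw\mid\rc)$, which says that $\int h_\theta\,d\pi<h_\theta^{\rw}$.

For a fixed test, this inequality defines an open subset of $\Pi$. By compactness, finitely many tests suffice to cover $\Pi$. The minimax theorem gives weights on these tests for which the weighted average of $h_\theta^{\rw}-\int h_\theta\,d\pi$ is positive for every $\pi$. Choosing one of the tests with these weights, and appending its index to $\rc$, realizes this average as a single test.

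Finally, mix this test with a small multiple of the uniform kernel. The strict inequality persists by uniform continuity of entropy.
\end{IEEEproof}

\subsubsection{Construction of the channel}

Fix such a test and drop the subscript $\theta$. Choose rates with
\[
h^*/2<\rho_1<\rho_2<h^{\rw}/2 .
\]
The inputs are infinite sequences over the alphabets of $\ru$ and $\rv$. Their positions are divided into consecutive blocks of lengths $\ell=L,L+1,\dots$. The channel draws one fair bit $\xi$ and acts as follows.
\begin{itemize}
\item Each position is sampled independently with probability $1/2$, and Eve learns which ones are. At a sampled position she receives $(\rx_i,\ry_i)$, and $\ra_i$ is set to a fixed symbol.
\item At every other position, $(\ra_i,\rc_i)$ is drawn from $\theta(\cdot\mid\rx_i,\ry_i)$, and Eve receives $\rc_i$.
\item In the block of length $\ell$, the string of the $\ra_i$ is hashed to $\lceil\rho_2\ell\rceil+1$ bits by a fresh, uniformly random function. Eve receives this function, the first $\lceil\rho_2\ell\rceil$ bits of the hash, and the modulo-two sum of the last bit and $\xi$.
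\item Let $\hat p_\ell(x,y)$ be $2/\ell$ times the number of sampled positions in that block whose input pair is $(x,y)$. If $\hat p_\ell$ converges to the source marginal $p(u,v)$ as $\ell\to\infty$, Alice and Bob receive $\rs=\xi$. Otherwise they receive $\rs=\bot$.
\end{itemize}
This is a sampling channel.

\subsubsection{The channel alone has zero capacity}

Let the two input sequences be independent. Let $I_i$ indicate that position $i$ is sampled, and let $\cP_i$ be generated by the indicators and sampled letters before position $i$. As in Lemma~\ref{lem:decode}, the conditional law $q_i$ of $(\rx_i,\ry_i)$ given $\cP_i$ is a product distribution.

Let $Q_i(a\mid c)$ be the conditional law of $\ra$ given $\rc$ when the test has input law $q_i$. It is at least the smallest entry of $\theta$. Put
\[
\zeta_i(x,y)=-\sum_{a,c}\theta(a,c\mid x,y)\log Q_i(a\mid c).
\]
Then $E[\zeta_i(\rx_i,\ry_i)\mid\cP_i]=h(q_i)$. The following are bounded martingale differences:
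\begin{align}
&-(1-I_i)\log Q_i(\ra_i\mid\rc_i)-I_i\,\zeta_i(\rx_i,\ry_i),\label{eq:m1}\\
&I_i\,\zeta_i(\rx_i,\ry_i)-\tfrac12h(q_i),\label{eq:m2}\\
&2I_i\,\one\{(\rx_i,\ry_i)=(x,y)\}-q_i(x,y).\label{eq:m3}
\end{align}
For~\eqref{eq:m1}, the filtration is generated by both input sequences and all earlier indicators and test outputs. For~\eqref{eq:m2} and~\eqref{eq:m3} it is $(\cP_i)$. By the Hoeffding--Azuma inequality and the Borel--Cantelli lemma, the average of each over the block of length $\ell$ tends to zero almost surely.

Eve knows from the sample whether $\rs=\bot$. Suppose that $\rs\ne\bot$. By~\eqref{eq:m3}, the block average of the $q_i$ tends to $p(u,v)$. Every weak limit point of the empirical measures of the $q_i$ over the blocks therefore lies in $\Pi$. Since $h$ is continuous, the block averages of $h(q_i)$ have limit superior at most $h^*$.

Adding~\eqref{eq:m1} and~\eqref{eq:m2}, we conclude that in all sufficiently long blocks
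\begin{equation}
\prod_{i\text{ not sampled}}Q_i(\ra_i\mid\rc_i)\ge2^{-\rho_1\ell}.
\label{eq:list}
\end{equation}
Eve can list the strings that satisfy~\eqref{eq:list}. There are at most $2^{\rho_1\ell}$ of them. The list and the true string are independent of the hash function of the block. The probability that a wrong string in the list matches her first $\lceil\rho_2\ell\rceil$ hash bits is therefore at most $2^{-(\rho_2-\rho_1)\ell}$.

These probabilities are summable. Almost surely on the event $\rs\ne\bot$, Eve thus identifies the true string, and with it $\xi$, in all sufficiently long blocks. So $H(\rs\mid\rz)=0$, and Lemma~\ref{lem:sampling} gives $C(\cW)=0$.

\subsubsection{Secrecy analysis with the source}

Let Alice and Bob send their source sequences. Then $\hat p_\ell$ converges to $p(u,v)$ almost surely, and both receive $\xi$.

Let $\mathsf{b}_i$ consist of $\rw_i$ and Eve's channel observation at position $i$. The pairs $(\ra_i,\mathsf{b}_i)$ are i.i.d., and
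\[
H(\ra_i\mid\mathsf{b}_i)=h^{\rw}/2>\rho_2 .
\]
Apply privacy amplification in each block, and use the independence of the blocks. For large $L$, the hash values are jointly within total variation distance $\delta_L=\sum_{\ell\ge L}2^{-c\ell}$ of being uniform and independent of the hash functions and of all the $\mathsf{b}_i$.

If they were exactly so, $\xi$ would be independent of Eve's observations. Her probability of guessing $\xi$ wrongly is therefore at least $\frac12-\delta_L$. Since $H_b(t)\ge2\min\{t,1-t\}$,
\[
H(\xi\mid\rz,\rw^\infty)\ge1-2\delta_L .
\]
The terminals repeat the scheme with fresh source letters and apply privacy amplification to the resulting bits. This achieves every rate below $1-2\delta_L$. Taking $L$ large proves part (b).

\subsection{Converse}

Let $\rj$ be a separating variable such that $\rw$ is less noisy than $\rj$. Take any protocol for the source and the channel. Generate each $\rj_i$ from $(\ru_i,\rv_i)$ with fresh randomness, and write $\mathsf{G}=(\rF,\rz^n)$.

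For any finite $N'\le N$, telescoping gives
\[
I(\rk;\rw^{N'}\mid\mathsf{G})-I(\rk;\rj^{N'}\mid\mathsf{G})
=\sum_{i=1}^{N'}\bigl[I(\rk;\rw_i\mid\mathsf{G}_i)-I(\rk;\rj_i\mid\mathsf{G}_i)\bigr],
\]
where $\mathsf{G}_i=(\mathsf{G},\rw^{i-1},\rj_{i+1}^{N'})$. We have the Markov chain $(\rk,\mathsf{G}_i)\to(\ru_i,\rv_i)\to(\rw_i,\rj_i)$. Conditioning on $\mathsf{G}_i$ and using the less-noisy property shows that each term is nonnegative. Taking $N'=N$, or letting $N'\to\infty$ when $N=\infty$, we obtain
\[
I(\rk;\mathsf{G},\rj^N)\le I(\rk;\mathsf{G},\rw^N).
\]

The terminals can now dispense with the source. Alice draws $\rj^N$ and announces it. Given $\rj^N$, Alice samples $\ru^N$ and Bob independently samples $\rv^N$. These have the correct joint law because $\rj$ is separating. They then run the original protocol. The keys have the same distribution as before, and the leakage is no larger. Hence $C(\cS,\cW,\beta)\le C(\cW)$. The reverse inequality holds because the source can be ignored. This proves part (a).

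\section{Conclusions}
\label{sec:concl}

Unlimited public discussion does not allow a source and a channel to be evaluated separately, even for deciding whether a key exists. A source without any key can jam the eavesdropper on a channel without any key, so that the channel's output becomes perfectly secret. The finite sources that can activate some channel are characterized by the failure of a single-letter less-noisy condition.

We have not obtained exact superactivation with finite alphabets, nor for two sources. For finite $m$, our bound on the capacity of $\cW_m$ is exponentially small but positive. A natural next step is to add independent noise to the two legitimate outputs of $\cW_m$, and to decide whether its capacity is then exactly zero for some finite $m$. A positive answer, with noise that leaves the two outputs correlated, would give a finite example. The scheme of Section~\ref{sec:ach} would still leave the terminals with correlated bits that are independent of Eve's observations.

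\appendix[Reduction to Finite Protocols]

We complete the proof of Lemma~\ref{lem:matrix}. Consider a protocol that uses only the source, with messages $\rF_1,\dots,\rF_r$. Regard each message as an infinite string of bits. Alice's data $(\ru^N,\omega_a)$ and Bob's data $(\rv^N,\omega_b)$ are also sequences over finite alphabets.

Under any probability measure on a countable product of finite sets, a finite-valued measurable function agrees with a function of finitely many coordinates outside an event of arbitrarily small probability. We use this fact $r+2$ times. Each use is under the true joint law, with failure probability at most $\delta'/(r+2)$.

First approximate $\rk$ and $\rl$, as functions of their owners' data and the messages. Choose $n_r$ so that these approximations read only the first $n_r$ bits of $\rF_r$. Next approximate these $n_r$ bits, as a function of their sender's data and $\rF_1,\dots,\rF_{r-1}$. Choose $n_{r-1}$ so that all approximations made so far read only the first $n_{r-1}$ bits of $\rF_{r-1}$. Continue in this way down to $\rF_1$.

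The approximating functions define a protocol with finite messages that uses finitely many source letters. Outside an event of probability at most $\delta'$, all of them are correct at the true arguments. In that case, by induction on the rounds, the messages of the new protocol are the chosen prefixes of the true messages, and its keys are $\rk$ and $\rl$.

The keys of the new protocol therefore differ with probability at most $\Pr(\rk\ne\rl)+\delta'$. Eve applies the guessing rule for that protocol to the prefixes of the true messages. She fails to guess $\rk$ with probability at most $4\Pr(\rk\ne\rl)+5\delta'$. Taking $\delta'=\delta/5$ completes the proof.

\end{document}
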